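\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}\newtheorem{de}{Definition}[section]
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\title{Generic algebraic independence of the eigenvalues of the Stokes system on Lipschitz domains of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
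\maketitle

\noindent{\bf Abstract.} Consider the Stokes operator with Dirichlet boundary condition on a bounded Lipschitz domain of $\R^d$, $d\geq 2$. We prove that, after a generic deformation of an arbitrarily small piece of the boundary, its eigenvalues and the volume of the domain are algebraically independent. More precisely, $k$ independent algebraic relations occur only in codimension at least $k$. This strengthens the theorem of Y.~Chitour, D.~Kateb and R.~Long, which excludes the resonances of Foias and Saut for generic $C^5$ domains of $\R^3$. The main step is to show that Arnold's transversality hypothesis holds, for all eigenvalues simultaneously, outside a set of domains of infinite codimension. We flatten part of the boundary by analytic continuation, and then shape differentiate repeatedly, using the explicit Dirichlet-to-Neumann kernel of a half-space.

\tableofcontents

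\section{Introduction and main results}

Let $d\geq 2$. By a domain we mean a bounded connected open subset of $\R^d$. We study the eigenvalue problem
$$
(SD_\Omega)\qquad\left\{\begin{array}{rcll}
-\Delta\phi+\nabla p&=&\lambda\phi&\text{in }\Omega,\\
\dv\phi&=&0&\text{in }\Omega,\\
\phi&=&0&\text{on }\partial\Omega,
\end{array}\right.
$$
and ask which relations between its eigenvalues can survive a deformation of $\Omega$.

We first describe the deformations. Fix a Lipschitz domain $\Omega$ and an open set $\omega\subset\R^d$, as small as one likes, which meets $\partial\Omega$. Let $\mathcal D(\omega)$ be the space of restrictions to $\overline\Omega$ of the fields in $C_c^\infty(\omega,\R^d)$. Throughout the paper, \emph{$X$ is a Fr\'echet space continuously embedded in $C^1(\overline\Omega,\R^d)$, whose closure $Y$ in $C^1(\overline\Omega,\R^d)$ contains $\mathcal D(\omega)$.} One may take $C^\ell$ with $1\leq\ell\leq\infty$, or $W^{\ell+1,\infty}$ with $\ell\geq1$, or the fields in one of these spaces which vanish outside $\omega$, or the entire fields. Let $\U$ be the open set of all $u\in X$ such that $\id+u$ is injective with positive Jacobian on $\overline\Omega$. We write $\Omega_u=(\id+u)(\Omega)$ and $\vol(u)=|\Omega_u|$. The eigenvalues of $(SD_{\Omega_u})$, repeated according to multiplicity, are denoted by $0<\lambda_1(u)\leq\lambda_2(u)\leq\cdots$.

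A subset of $\U$ has \emph{codimension at least $k$} if it is covered by countably many sets $f^{-1}(0)$, where $f$ is a real analytic submersion from an open subset of $Y$ to $\R^k$. It has \emph{infinite codimension} if this holds for every $k$. A set of codimension at least $1$ is meagre, so that its complement is generic in the sense of Baire. A set of codimension at least $k+1$ is avoided by generic $k$-parameter families (Lemma~\ref{le:small}).

\begin{de}[\cite{FS}]
The spectrum is \emph{resonant} if $\lambda_{k+1}=m_1\lambda_1+\dots+m_k\lambda_k$ for some $k\geq1$ and some nonnegative integers $m_j$.
\end{de}

C.~Foias and J.~C.~Saut \cite{FS} showed that their normal form for the Navier--Stokes equations is linear in the absence of resonances, and conjectured that this is the generic situation for Dirichlet conditions. Y.~Chitour, D.~Kateb and R.~Long \cite{CKL} proved the conjecture for $C^5$ domains of $\R^3$, the whole boundary being allowed to move. They also proved generic simplicity for $C^4$ domains of $\R^3$. In the plane, generic simplicity is due to J.~H.~Ortega and E.~Zuazua \cite{OZ}, who allow localized deformations. Our main result is the following.

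\begin{theo}\label{th:main}
Let $d\geq2$ and let $\K$ be a countable subfield of $\R$.
\begin{itemize}
\item[(i)] For $u\in\U$ outside a set of codimension at least $1$, the numbers
$$\vol(u),\ \lambda_1(u),\ \lambda_2(u),\ \dots$$
are algebraically independent over $\K$. In particular, the spectrum is generically simple and non-resonant.
\item[(ii)] For every $k\geq1$, the set of all $u\in\U$ such that
\begin{equation}\label{eq:trdeg}
\mathrm{trdeg}_\K\,\K\big(\vol(u),\lambda_1(u),\dots,\lambda_N(u)\big)\leq N+1-k\quad\text{for some }N
\end{equation}
has codimension at least $k$.
\item[(iii)] The set of all $u$ with resonant spectrum is dense in $\U$, and it does not have codimension at least $2$.
\end{itemize}
\end{theo}

By (iii), the codimension in (i) is optimal, and non-resonance holds on no open set. Theorem~\ref{th:main} rests on a transversality result. Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices.

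\begin{de}\label{de:trans}
A point $u\in\U$ is \emph{transversal} if the following holds for any distinct eigenvalues $\sigma_1,\dots,\sigma_q$ of $(SD_{\Omega_u})$, of multiplicities $m_1,\dots,m_q$. There is an analytic submersion of the form
$$F=(\vol,H_1,\dots,H_q),\qquad H_l(u')\in\Sym_{m_l},$$
defined near $u$ in $Y$, such that the eigenvalues of $H_l(u')$ are the $\lambda_j(u')$ with $\lambda_j(u)=\sigma_l$.
\end{de}

This is the strong Arnold hypothesis \cite{Arn,CdV}, required for the volume and any finite set of eigenvalues together.

\begin{theo}\label{th:trans}
The set of non-transversal points of $\U$ has infinite codimension.
\end{theo}

\begin{coro}\label{co:main}
\begin{itemize}
\item[(a)] In every level set of $\vol$, the eigenvalues are generically algebraically independent over $\mathbb Q$.
\item[(b)] Let $1\leq r\leq\infty$. For every member of a generic family in $C^r([0,1]^k,\U)$, the rational linear relations between the $\lambda_j$ form a space of dimension at most $k$, and the multiplicities $m_l$ of the distinct eigenvalues satisfy $\sum_l\big(\tfrac12m_l(m_l+1)-1\big)\leq k$.
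\item[(c)] If $X$ is a separable Banach space and $u$ follows a Gaussian law of full support conditioned on $\U$, then $(\vol,\lambda_1,\dots,\lambda_N)$ has a density on $\R^{N+1}$ for every $N$.
\end{itemize}
\end{coro}

\begin{rem}
An exceptional set is needed in Theorem~\ref{th:trans}. If $\Omega_u$ is a ball, rotation invariance makes the differential of each $\tr H_l$ proportional to that of $\vol$.
\end{rem}

\begin{rem}
The generic statement in Theorem~\ref{th:main}(i) extends to Lipschitz open sets with several components, each deformed in its own space $X$. Indeed, algebraic independence is a $G_\delta$ condition. It is dense because one can treat the components in turn, adjoining to $\K$ the numbers already obtained. Thus both theorems of \cite{CKL} are recovered, whether or not domains are required to be connected.
\end{rem}

We now describe the proof of Theorem~\ref{th:trans}. By Hadamard's formula, a failure of transversality is a relation
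\begin{equation}\label{eq:intro}
\sum_{\lambda_i=\lambda_j}c_{ij}\,\psi_i\cdot\psi_j=c_0
\end{equation}
between the normal derivatives $\psi_j$ of the eigenfunctions on the moving part of the boundary. Since everything is analytic in $u$, it suffices to show that such a relation cannot persist on a submanifold of finite codimension. If it does, we continue it analytically until a piece of the boundary is flat. The deformation which achieves this is not small in the Lipschitz norm, but it is small in $W^{1,1}$, and that is enough to control the spectrum.

We then raise a bump on the flat piece and differentiate \eqref{eq:intro} at points \emph{away} from the bump. All nonexplicit terms extend analytically across the bump, so the singularities of the explicit terms must cancel. This gives a new relation, which can be differentiated in turn. Oscillations of Bessel functions separate the distinct eigenvalues, and the anisotropy of the Stokes kernel separates the components of the $\psi_j$. We are left with an eigenfunction whose normal derivative vanishes on the flat piece. As observed in \cite{OZ}, Holmgren's theorem does not apply at this point, because nothing is known about the pressure. A second order variation supplies the missing information.

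Several ingredients come from earlier work. The contradiction argument goes back to J.~H.~Albert \cite{Alb}. Differentiating a boundary identity and examining the singularities of the resulting operator is the method of D.~Henry \cite{Hen} and of \cite{CKL}. Analytic continuation along large deformations was used by L.~Hillairet and C.~Judge \cite{HJ}, and by Y.~Privat and M.~Sigalotti \cite{PS}, who proved generic rational independence for the Dirichlet Laplacian with the help of \cite{Tey}. The form of Theorem~\ref{th:trans} is modelled on the theorem of J.~Greilhuber and W.~Kepplinger \cite{GK} for the Laplace--Beltrami operator under variations of the metric. For that operator, O.~F\"urst, E.-M.~Hekkelman and M.~Leimbach \cite{FHL} generically exclude any countable family of analytic relations, also by differentiating a relation between squares of eigenfunctions. The results of \cite{HJ,PS,GK,FHL} concern scalar operators and are not used below.

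Section~\ref{se:prel} contains the perturbation theory. In Section~\ref{se:trans} we reduce Theorem~\ref{th:trans} to a local statement, Proposition~\ref{pr:local}, which is proved in Section~\ref{se:local}. Theorem~\ref{th:main} and Corollary~\ref{co:main} are proved in Section~\ref{se:main}. The half-space computation and two technical proofs are given in the appendices.

\section{Definitions and preliminary results}\label{se:prel}

``Analytic'' always means real analytic. We write $\nabla\phi$ for the Jacobian matrix and $\partial_e$ for the derivative in a fixed direction $e$ of a function space.

\subsection{Small sets of domains}

Since $X$ is dense in $Y$, a continuous linear surjection $Y\to\R^k$ remains surjective on $X$. The following standard lemma is proved in Appendix~\ref{ap:small}.

\begin{lemma}\label{le:small}
Let $k\geq0$ and $1\leq r\leq\infty$. A set of codimension at least $k+1$ is meagre, and is avoided by a generic element of $C^r([0,1]^k,\U)$. If $X$ is a separable Banach space, the preimage of a Lebesgue null set under an analytic submersion with values in $\R^m$ is null for every Gaussian measure of full support on $X$.
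\end{lemma}

\subsection{Two classical results on the Stokes system}

We use the following facts.
\begin{description}
\item[(Div)] \cite{ADM,DRS} On a bounded John domain, every $f\in L^2$ with mean zero is the divergence of some $v\in H_0^1$ with $\|\nabla v\|_{L^2}\leq C\|f\|_{L^2}$, where $C$ depends only on $d$ and the John constant. In particular, $C$ is uniform over the images of $\Omega$ under maps with bounded bi-Lipschitz constants.
\item[(Reg)] \cite{ADN}, \cite[Chapter 6]{Mor} The system $-(\Delta+\mu)\Phi+\nabla P=F$, $\dv\Phi=G$, with the condition $\Phi=0$, is an elliptic boundary problem in the sense of Agmon, Douglis and Nirenberg. Near a smooth piece of boundary, its $H^1\times L^2$ solutions satisfy the local elliptic estimates in all Sobolev spaces. They are analytic at interior points where the data are analytic, and analytic up to a flat piece of boundary when the data are analytic up to that piece.
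\end{description}

\subsection{Regularity of the spectrum with respect to the shape}

Let $\mathcal B$ be the open subset of $W^{1,\infty}(\Omega,\R^d)$ made of the bi-Lipschitz maps $T:\overline\Omega\to\R^d$ with $J_T:=\det\nabla T>0$ a.e. We write $T_m\rightharpoonup T$ if these maps belong to $\mathcal B$, have bounded bi-Lipschitz constants, and $T_m\to T$ in $W^{1,1}$.

\begin{de}
A set $\OO\subset\mathcal B$ is \emph{weakly open} if $T_m\rightharpoonup T\in\OO$ implies $T_m\in\OO$ for large $m$. A map from such a set to a Banach space is \emph{tame} if it is analytic for the $W^{1,\infty}$ norm and if, together with all its derivatives $\partial_{e_1}\cdots\partial_{e_l}$, it is sequentially continuous for $\rightharpoonup$.
\end{de}

Weakly open sets are open. Tame maps are stable under $\partial_e$ and, by the chain rule, under composition on the left with analytic maps. The function $\vol(T)=\int_\Omega J_T$ is tame.

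\begin{lemma}\label{le:matrix}
Let $T_*\in\mathcal B$ and let $\sigma$ be a finite set of eigenvalues of $(SD_{T_*(\Omega)})$, of total multiplicity $N$. There are a weakly open set $\OO\ni T_*$, a tame map $H:\OO\to\Sym_N$, and analytic maps $(\varphi_i,\pi_i):\OO\to H_0^1(\Omega)^d\times L^2(\Omega)$, $1\leq i\leq N$, with the following properties. The fields $\varphi_i(T)\circ T^{-1}$ are orthonormal in $L^2(T(\Omega))^d$. If $H(T)\theta=\mu\theta$ with $\theta\neq0$, then
\begin{equation}\label{eq:pair}
(\phi,p)=\sum_i\theta_i\,\big(\varphi_i(T),\pi_i(T)\big)\circ T^{-1}
\end{equation}
solves $(SD_{T(\Omega)})$ with eigenvalue $\mu$. For $T$ close to $T_*$ in norm, the eigenvalues of $H(T)$ are the $\lambda_j(T(\Omega))$ with $\lambda_j(T_*(\Omega))\in\sigma$.
\end{lemma}

\begin{proof}
Put $\nabla_T\varphi=\nabla\varphi\,(\nabla T)^{-1}$ and
$$
a_T(\varphi,\chi)=\int_\Omega\nabla_T\varphi:\nabla_T\chi\,J_T,\quad
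b_T(\varphi,q)=\int_\Omega q\tr(\nabla_T\varphi)J_T,\quad
m_T(\varphi,\chi)=\int_\Omega\varphi\cdot\chi\,J_T.
$$
Let $\mathcal H=H_0^1(\Omega)^d\times L_0^2(\Omega)$, where $L^2_0$ is the space of functions with mean zero. Define $\mathcal S_T:\mathcal H\to\mathcal H^*$ and $\mathcal M_T:L^2(\Omega)^d\to\mathcal H^*$ by
$$
\langle\mathcal S_T(\varphi,\pi),(\chi,q)\rangle=a_T(\varphi,\chi)-b_T(\chi,\pi)-b_T(\varphi,q),\qquad
\langle\mathcal M_Tf,(\chi,q)\rangle=m_T(f,\chi).
$$
Thus $\mathcal S_T$ is the Stokes system on $T(\Omega)$, pulled back to $\Omega$. By (Div) it is invertible, and its inverse is bounded in terms of the bi-Lipschitz constant of $T$.

The coefficients of $\mathcal S_T$ and $\mathcal M_T$ are polynomials in $\nabla T$ and $1/J_T$, so both operators are analytic in $T$. If $T_m\rightharpoonup T$, the coefficients and their derivatives in fixed directions converge boundedly in measure. The corresponding operators therefore converge strongly. The identities
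$$\mathcal S_{T_m}^{-1}-\mathcal S_T^{-1}=\mathcal S_{T_m}^{-1}(\mathcal S_T-\mathcal S_{T_m})\mathcal S_T^{-1},\qquad
\partial_e\mathcal S_T^{-1}=-\mathcal S_T^{-1}(\partial_e\mathcal S_T)\mathcal S_T^{-1}$$
give the same conclusion for $\mathcal S_T^{-1}$ and all its derivatives. Composition with the compact embedding $\iota:H_0^1\to L^2$ turns strong convergence into norm convergence. Hence $(G_T,\Pi_T):=\mathcal S_T^{-1}\mathcal M_T\iota$ is tame, and so is $m_T$ as a bilinear form on $H_0^1(\Omega)^d$.

The operator $G_T$ is compact on $H_0^1(\Omega)^d$ and symmetric for $m_T$. Its nonzero eigenvalues are thus semisimple, and they are the numbers $1/\lambda_j(T(\Omega))$. Let $\OO$ be the set where $\|G_T-G_{T_*}\|+\|m_T-m_{T_*}\|<\eps$, with $\eps$ small. On $\OO$, the Riesz projector of $G_T$ for small circles around the points of $1/\sigma$ has rank $N$ and is analytic in $G_T$ \cite{Ka}. Apply it to a basis of its range at $T_*$, and orthonormalize for $m_T$. This defines the $\varphi_i$. Finally, set
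$$H=\big(m_T(G_T\varphi_i,\varphi_j)\big)_{i,j}^{-1}=\big(a_T(\varphi_i,\varphi_j)\big)_{i,j},\qquad\pi_i=\sum_jH_{ij}\Pi_T\varphi_j.$$
The matrix $H$ is an analytic function of $(G_T,m_T)$, hence tame. The last assertion follows from the norm continuity of $G_T$.
\end{proof}

\subsection{Shape differentiation}

\begin{lemma}\label{le:had}
Let $H(T)\theta=\mu\theta$ and let $(\phi,p)$ be given by \eqref{eq:pair}. For $e\in W^{1,\infty}(\Omega,\R^d)$ and $\xi=e\circ T^{-1}$, one has $\partial_e\vol(T)=\int_{T(\Omega)}\dv\xi$ and
\begin{equation}\label{eq:had}
\theta\cdot\partial_eH(T)\theta=\int_{T(\Omega)}(|\nabla\phi|^2-\mu|\phi|^2)\dv\xi-2\nabla\phi:(\nabla\phi\nabla\xi)+2p\tr(\nabla\phi\nabla\xi).
\end{equation}
If $\xi\in C_c^\infty(\R^d,\R^d)$ and $T(\Omega)$ coincides with $\{x_d>0\}$ near $\supp\xi$, then
\begin{equation}\label{eq:hadflat}
\partial_e\vol(T)=-\int_{x_d=0}\xi_d,\qquad\theta\cdot\partial_eH(T)\theta=\int_{x_d=0}|\partial_d\phi|^2\xi_d.
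\end{equation}
\end{lemma}

\begin{proof}
The formulas for the volume are immediate. Let $T_t=T+te$ and $\varphi^t=\sum\theta_i\varphi_i(T_t)$. Since $b_{T_t}(\varphi^t,\cdot)=0$,
$$\theta\cdot(H(T_t)-\mu)\theta=a_{T_t}(\varphi^t,\varphi^t)-\mu\, m_{T_t}(\varphi^t,\varphi^t)-2b_{T_t}(\varphi^t,p\circ T).$$
Differentiate at $t=0$. The terms containing $\partial_t\varphi^t$ cancel by the eigenvalue equation, and the derivatives of the coefficients give \eqref{eq:had}. In the flat case we integrate by parts. The interior term is $2\sum_k\xi_k\,\partial_k\phi\cdot(\Delta\phi+\mu\phi-\nabla p)=0$. On the wall, the tangential derivatives of $\phi$ vanish, and so does $\partial_d\phi_d$. The boundary term is therefore the one in \eqref{eq:hadflat}.
\end{proof}

Both formulas can be polarized within an eigenspace. Note also that the right-hand side of \eqref{eq:had} depends only on the eigenfunction, and not on the choices made in Lemma~\ref{le:matrix}.

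\section{Proof of Theorem \ref{th:trans}}\label{se:trans}

In view of the definition of codimension, we may assume $X=Y$. This space is separable.

\subsection{Degenerate domains}

Suppose that $\lambda_N(u)<\lambda_{N+1}(u)$. Applying Lemma~\ref{le:matrix} to each distinct value among $\lambda_1(u),\dots,\lambda_N(u)$, we obtain matrices $H_1,\dots,H_q$. Let $\mathcal E_N$ be the set of such $u$ at which the differential of $(\vol,H_1,\dots,H_q)$ is not onto. Every non-transversal point belongs to some $\mathcal E_N$. By Lindel\"of's theorem, it suffices to prove that $\mathcal E_N$ has infinite codimension near each of its points $u_*$.

Let $H$ and $\OO$ be given by Lemma~\ref{le:matrix} for $T_*=\id+u_*$ and the first $N$ eigenvalues. Call $T\in\OO$ \emph{degenerate} if the linear system
\begin{equation}\label{eq:deg}
CH(T)=H(T)C,\qquad c_0\,\partial_e\vol(T)+\tr\big(C\,\partial_eH(T)\big)=0\quad\text{for all }e\in\mathcal D(\omega)
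\end{equation}
has a nonzero solution $(c_0,C)\in\R\times\Sym_N$. By \eqref{eq:had}, the compression of $\partial_eH$ to the $l$-th eigenspace of $H$ is $\partial_eH_l$, in a suitable orthonormal basis. Hence $\id+u$ is degenerate for all $u\in\mathcal E_N$ near $u_*$.

In \eqref{eq:deg}, one may restrict $e$ to a countable $C^1$-dense subset of $\mathcal D(\omega)$. Let $\mathcal G$ be the set of minors of order $1+N(N+1)/2$ of the resulting system. The degenerate maps are exactly the common zeros of $\mathcal G$. Fix a countable dense set $Y_0\subset Y$. Let $\mathcal A$ be the smallest unital ring of functions on $\OO$ which contains $\mathcal G$ and is stable under $\partial_e$ for $e\in Y_0$. It is countable and consists of tame functions. For $r\geq0$ and $f\in\mathcal A^r$, put
$$M_f=\{T\in\OO\cap(\id+\U):\ f(T)=0,\ df(T)Y=\R^r\}.$$
This is an analytic submanifold of $\id+Y$ of codimension $r$.

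\begin{prop}\label{pr:dense}
Non-degenerate maps are dense in every $M_f$.
\end{prop}

\subsection{A local statement}

From now on $n=d-1$, and points of $\R^d$ are written $(x,x_d)$ with $x\in\R^n$. Given an open ball $\Sigma\subset\R^n$ and $\ell,\eta_0>0$, set
$$\mathcal V=\{h\in C_c^\infty(\Sigma):\|h\|_{C^1}<\eta_0\},\qquad Q_h=\{(x,x_d):x\in\Sigma,\ 0<x_d-h(x)<\ell\}.$$

\begin{de}
A \emph{local family} assigns to each $h\in\mathcal V$ a matrix $c^h\in\Sym_N$ and triples $(\mu_j^h,\phi_j^h,p_j^h)$, $1\leq j\leq N$, with $\mu_j^h>0$, subject to the following conditions.
\begin{description}
\item[(F1)] One has $-\Delta\phi_j^h+\nabla p_j^h=\mu_j^h\phi_j^h$ and $\dv\phi_j^h=0$ in $Q_h$, and $\phi_j^h=0$ on the graph of $h$. The fields $\phi_1^h,\dots,\phi_N^h$ are linearly independent.
\item[(F2)] The partition of $\{1,\dots,N\}$ into \emph{clusters}, defined by $\mu_i^h=\mu_j^h$, does not depend on $h$. Moreover $c_{ij}^h=0$ when $i$ and $j$ lie in different clusters.
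\item[(F3)] Along each line $t\mapsto h+tV$ in $\mathcal V$, the quantities $c$ and $\mu_j$ are smooth in $t$, and $\phi_j,p_j$ are smooth in $(t,x,x_d)$ up to the graph.
\end{description}
A \emph{flat pair} $(h,D)$ consists of $h\in\mathcal V$ and an open ball $D\subset\Sigma$ on which $h=0$.
\end{de}

For a flat pair, we identify $D$ with $D\times\{0\}$. On $D$ we have $\partial_d\phi_j^h=(\psi_j^h,0)$, where $\psi_j^h:D\to\R^n$ is analytic by (Reg). The next proposition is proved in Section~\ref{se:local}.

\begin{prop}\label{pr:local}
Consider a local family such that $\sum_{i,j}c_{ij}^h\,\psi_i^h\cdot\psi_j^h$ is constant on $D$ for every flat pair $(h,D)$. Then the matrix $c^h$ vanishes at $h=0$.
\end{prop}

\subsection{Special choice of the deformations}

\begin{proof}[Proof of Proposition \ref{pr:dense}]
Assume that all points of $M_f$ near some $T_0\in M_f$ are degenerate. We construct a local family which contradicts Proposition~\ref{pr:local}.

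\smallskip
\emph{Step 1: choice of a boundary point.} We claim that, for some $y_0\in\omega\cap\partial\Omega$, the map $df(T_0)$ is still onto when restricted to the fields of $Y$ which vanish near $y_0$. Otherwise take $r+1$ distinct points $y_i\in\omega\cap\partial\Omega$. For each $i$, some nonzero combination $\Lambda_i$ of the components of $df(T_0)$ annihilates the fields vanishing near $y_i$. Let $\chi_i\in C_c^\infty(\omega)$ have disjoint supports, with $\chi_i=1$ near $y_i$. For $e\in Y$, we have $\chi_je\in Y$ by mollification, and $\Lambda_i(\chi_je)=\delta_{ij}\Lambda_i(e)$. So the $\Lambda_i$ are $r+1$ independent elements of a space of dimension $r$, which is absurd.

Fix an $r$-dimensional space $W\subset Y$ of fields vanishing near $y_0$ such that $A_0=df(T_0)|_W$ is invertible. The map $T_0$ extends to a $C^1$ diffeomorphism of a neighborhood of $\overline\Omega$, so $T_0(\Omega)$ is a Lipschitz domain \cite{HMT}. In suitable orthonormal coordinates centered at $T_0(y_0)$, there is a cylinder $Q=\{|x|<\rho,\ |x_d|<4\ell\}$ in which
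$$T_0(\Omega)=\{x_d>g(x)\},\qquad g\text{ Lipschitz},\quad g(0)=0,\quad|g|<\ell.$$
We take $Q$ so small that $T_0^{-1}(\overline Q)\subset\omega$ and the fields of $W$ vanish on $T_0^{-1}(\overline Q)$.

\smallskip
\emph{Step 2: analytic continuation.} Let $\chi\in C_c^\infty(-4\ell,4\ell)$ be equal to $1$ on $[-2\ell,2\ell]$. Let $\mathcal C_\eta$ be the convex set of Lipschitz functions $v$ with compact support in $\{|x|<\rho\}$ such that
$$\|\nabla v\|_\infty<5\|\nabla g\|_\infty+1,\qquad\|v\|_\infty+\|\nabla v\|_{L^1}<\eta.$$
For $v\in\mathcal C_\eta$ and $w\in W$ with $\|w\|\leq\eps$, put
$$S_v(x,x_d)=\big(x,\,x_d+v(x)\chi(x_d)\big),\qquad T(v,w)=S_v\circ T_0+w.$$
The map $T(v,w)$ is affine in $(v,w)$. For small $\eps$ and $\eta$, it belongs to $\mathcal B$ with a uniform bi-Lipschitz constant, and $T(v,w)(\Omega)$ coincides with $\{x_d>g+v\}$ in $\frac12Q$. Moreover $T(v,w)\rightharpoonup T_0$ as $\eps,\eta\to0$. Since $f$ is tame, we can fix $\eps$ and then decrease $\eta$ so that, for all these $(v,w)$,
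$$T(v,w)\in\OO,\qquad\|I-A_0^{-1}d_wf(T(v,w))\|\leq\tfrac12,\qquad\|A_0^{-1}f(T(v,0))\|\leq\tfrac\eps4.$$
By the contraction principle, $f(T(v,w))=0$ has a unique solution $w(v)$ with $\|w(v)\|\leq\eps$, and in fact $\|w(v)\|\leq\eps/2$. The function $w$ is continuous on $\mathcal C_\eta$ for the $W^{1,1}$ norm, it is analytic along segments by the implicit function theorem, and $w(0)=0$. Write $T[v]=T(v,w(v))$.

Let $\Theta\in\mathcal G$ and let $v\in\mathcal C_\eta$ be smooth. For small $t$, the map $T[tv]$ lies in $M_f$ and is close to $T_0$, so $\Theta(T[tv])=0$. By analyticity, this also holds at $t=1$. By mollification and tameness, $\Theta(T[v])=0$ for every $v\in\mathcal C_\eta$. Thus \emph{$T[v]$ is degenerate for all $v\in\mathcal C_\eta$.}

\smallskip
\emph{Step 3: flattening.} Take $\beta\in C_c^\infty(\{|x|<2\})$ with $0\leq\beta\leq1$, $|\nabla\beta|\leq2$, and $\beta=1$ on the unit ball. For small $\delta$, the function $v_*=-g\,\beta(\cdot/\delta)$ belongs to $\mathcal C_\eta$, and $g+v_*=0$ on $\Sigma_1=\{|x|<\delta\}$.

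Let $h$ range over a small $C^1$ ball of $C_c^\infty(\Sigma_1)$. The number of distinct eigenvalues of $H(T[v_*+h])$ and the rank of the system \eqref{eq:deg} at $T[v_*+h]$ are bounded, integer-valued and lower semicontinuous in $h$. Both are therefore constant near a point $h_0$ which maximizes their sum. Choose a ball $\Sigma\subset\Sigma_1$ on which $h_0=0$, and put
$$T^h=T[v_*+h_0+h],\qquad h\in\mathcal V,$$
with $\eta_0$ small. Over $\Sigma$, the boundary of $T^h(\Omega)$ in $\frac12Q$ is the graph of $h$.

The eigenvalues $\mu_j^h$ of $H(T^h)$ have constant multiplicities, and \eqref{eq:deg} has constant rank. Riesz projectors and Cramer's rule then give an orthonormal eigenbasis $(\theta_j^h)$ and a nonzero solution $(c_0^h,C^h)$ of \eqref{eq:deg} which, like the $\mu_j^h$, are analytic along lines in $\mathcal V$. Define $(\phi_j^h,p_j^h)$ from $\theta_j^h$ by \eqref{eq:pair}, and put $c_{ij}^h=\theta_i^h\cdot C^h\theta_j^h$.

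\smallskip
\emph{Step 4: this is a local family.} The $\phi_j^h$ are orthonormal and analytic in the connected set $T^h(\Omega)\supset Q_h$, which gives (F1). Condition (F2) holds because $C^h$ commutes with $H(T^h)$.

For (F3), note that $T^h$ sends $T_0^{-1}(x,g(x)+s)$ to $(x,h(x)+s)$ for $(x,s)\in\Sigma\times(0,\ell)$. Along a line $h+tV$, the pair $(\phi_j,p_j)$, written in the variables $(x,s)$, is therefore analytic in $t$ with values in $H^1\times L^2$. It solves the Stokes system in these variables, and the coefficients are smooth in $(t,x)$. Each of its $t$-derivatives vanishes in velocity at $s=0$ and solves the same system, with data involving only lower $t$-derivatives. By (Reg) and induction, all these derivatives are locally bounded in every Sobolev space up to $s=0$, locally uniformly in $t$. This proves (F3).

By \eqref{eq:had} and polarization, the second expression in \eqref{eq:deg} has the form $\int_\Omega B:\nabla e$ with $B\in L^1$. By mollification, it vanishes for every Lipschitz field $e$ with compact support in $\omega$. Given a flat pair $(h,D)$, we may thus take $e=\xi\circ T^h$, where $\xi$ is smooth and supported near a point of $D$. Then \eqref{eq:hadflat} gives
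$$\sum_{i,j}c_{ij}^h\,\psi_i^h\cdot\psi_j^h=c_0^h\quad\text{on }D.$$
At $h=0$, Proposition~\ref{pr:local} yields $C^h=0$, and hence $c_0^h=0$. This is a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:trans}}

Let $T_0\in\OO\cap(\id+\U)$ be degenerate. We show by induction on $r$ that $T_0\in M_f$ for some $f\in\mathcal A^r$. Since $\mathcal A$ is countable, this proves the theorem.

The case $r=0$ is trivial. Suppose that $T_0\in M_f$ with $f\in\mathcal A^r$. Choose $w_1,\dots,w_r\in Y_0$ such that the matrix $A=(\partial_{w_l}f_i)_{i,l}$ is invertible at $T_0$. For $e\in Y_0$, the vector field
$$\mathcal L_e=(\det A)\,\partial_e-\sum_l\big(\mathrm{adj}(A)\,\partial_ef\big)_l\,\partial_{w_l}$$
preserves $\mathcal A$ and annihilates $f$. The projection onto $Y/\mathrm{span}(w_1,\dots,w_r)$ gives an analytic chart of $M_f$ near $T_0$. In this chart, $\mathcal L_e$ is $\det A$ times the constant field defined by $e$.

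By Proposition~\ref{pr:dense}, some $\Theta\in\mathcal G$ does not vanish identically on $M_f$ near $T_0$. Its restriction to $M_f$ thus vanishes at $T_0$ to a finite order $m\geq1$. As $Y_0$ is dense, there are $e_1,\dots,e_m\in Y_0$ with $\mathcal L_{e_1}\cdots\mathcal L_{e_m}\Theta(T_0)\neq0$. The function $f_{r+1}=\mathcal L_{e_2}\cdots\mathcal L_{e_m}\Theta$ belongs to $\mathcal A$ and vanishes at $T_0$, and its differential is nonzero on the tangent space of $M_f$. Hence $T_0\in M_{(f,f_{r+1})}$.\qed

\section{Proof of Proposition \ref{pr:local}}\label{se:local}

\subsection{Computational lemmas}

For $\mu>0$, $\zeta\in\R^n\setminus\{0\}$ and $r=|\zeta|$, define the symmetric $n\times n$ matrix
\begin{equation}\label{eq:K}
K_\mu(\zeta)=\pi\Big(\frac{\sqrt\mu}{2\pi r}\Big)^{d/2}Y_{d/2}(\sqrt\mu\,r)\,I+\frac{\gamma_d}{r^d}\Big(I-d\,\frac{\zeta\zeta^T}{r^2}\Big),\qquad\gamma_d=\frac{\Gamma(d/2)}{\pi^{d/2}}.
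\end{equation}
Here and below, $J_\nu$ and $Y_\nu$ are the Bessel functions. The next lemma is proved in Appendix~\ref{ap:half}.

\begin{lemma}\label{le:DN}
Let $D\subset\R^n$ be a ball and $f\in C_c^\infty(D,\R^n)$. Let $(\Phi,P)$ be smooth on $D\times[0,\ell)$, with
$$-(\Delta+\mu)\Phi+\nabla P=F,\qquad\dv\Phi=0,\qquad\Phi|_D=(f,0),$$
where $F$ is analytic up to $D$. Then, on $D\setminus\supp f$, the tangential part of $\partial_d\Phi$ equals $-K_\mu*f$ plus a function which is analytic on the whole of $D$.
\end{lemma}

The singular part of $K_\mu$ is described by the matrix
$$L_\mu(\zeta)=r^{d+2}K_\mu(\zeta)\quad(d\text{ odd}),\qquad L_\mu(\zeta)=2\Big(\frac{\sqrt\mu}{2\pi r}\Big)^{d/2}J_{d/2}(\sqrt\mu\,r)\,I\quad(d\text{ even}).$$
For odd $d$, one has $Y_{d/2}=\pm J_{-d/2}$. For even $d$, the function $t^{d/2}\big(Y_{d/2}(t)-\frac2\pi J_{d/2}(t)\log t\big)$ is even and entire. It follows that $L_\mu(\zeta)$ is analytic in $(\mu,\zeta)\in(0,\infty)\times\R^n$, and that
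\begin{equation}\label{eq:split}
K_\mu=r^{-d-2}L_\mu\quad(d\text{ odd}),\qquad K_\mu=(\log r)L_\mu+r^{-d-2}B_\mu\quad(d\text{ even}),
\end{equation}
with $B_\mu$ analytic on $\R^n$. The classical asymptotics of Bessel functions give
\begin{align}
K_\mu(\zeta)&=-d\gamma_d\,r^{-d-2}\zeta\zeta^T+o(r^{-d})&&(r\to0),\label{eq:zero}\\
L_\mu(\zeta)&=C_d\,\mu^{(d-1)/4}r^{s_d}\big(\cos(\sqrt\mu\,r-\vartheta_d)\,I+o(1)\big)&&(r\to\infty),\label{eq:infty}
\end{align}
where $C_d\neq0$, $s_d$ and $\vartheta_d$ depend only on $d$. For odd $d$, we have used here that the second term of \eqref{eq:K} is $o(r^{-(d+1)/2})$ at infinity.

The following lemma, proved in Appendix~\ref{ap:sing}, detects the cancellation of singularities from observations made at a distance.

\begin{lemma}\label{le:sing}
Let $U,U'$ be open balls with disjoint closures contained in a ball $D\subset\R^n$. Let $\mu_j>0$ and let $a_j,f_j:D\to\R^n$ be analytic, $1\leq j\leq N$. Suppose that, for every $V\in C_c^\infty(U)$, the restriction of $\sum_ja_j\cdot K_{\mu_j}*(Vf_j)$ to $U'$ extends analytically to $D$. Then, for all $x,z\in D$ and $\zeta\in\R^n$,
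$$\sum_ja_j(x)\cdot L_{\mu_j}(x-z)f_j(z)=0,\qquad\sum_j(a_j(x)\cdot\zeta)(f_j(x)\cdot\zeta)=0.$$
\end{lemma}

\subsection{Shape derivation of the relations}

We omit the superscript $h$ when no confusion can arise, and write $K_j=K_{\mu_j}$, $L_j=L_{\mu_j}$. Let $(h,D)$ be a flat pair, let $U,U'$ be as in Lemma~\ref{le:sing}, and let $V\in C_c^\infty(U)$. For small $t$, the pair $(h+tV,U')$ is flat. A dot denotes the derivative in $t$ at $t=0$, taken at a fixed point of space. By (F1) and (F3),
$$-(\Delta+\mu_j)\dot\phi_j+\nabla\dot p_j=\dot\mu_j\phi_j,\qquad\dv\dot\phi_j=0,\qquad\dot\phi_j|_D=-(V\psi_j,0).$$
Lemma~\ref{le:DN} therefore gives
\begin{equation}\label{eq:dot}
\dot\psi_j=K_j*(V\psi_j)+(\text{a function analytic on }D)\qquad\text{on }U'.
\end{equation}

Differentiate the hypothesis of Proposition~\ref{pr:local} on $U'$. By \eqref{eq:dot} and the symmetry of $c$, the function $\sum_{i,j}c_{ij}\,\psi_i\cdot K_j*(V\psi_j)$ extends analytically from $U'$ to $D$. Lemma~\ref{le:sing} yields, for every flat pair,
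\begin{equation}\label{eq:R1}
\sum_{i,j}c_{ij}\,\psi_i(x)\cdot L_j(x-y)\psi_j(y)=0,\qquad x,y\in D.
\end{equation}
This relation is linear in the $\psi_i(x)$, and such relations can be differentiated again.

\begin{lemma}\label{le:iter}
For $1\leq i\leq N$, let $a_i(x)=A_i(c^h,\mu^h,\psi^h(y),y,x)$, where $A_i$ is a fixed analytic map from $\Sym_N\times(0,\infty)^N\times(\R^n)^N\times\R^n\times\R^n$ to $\R^n$. Suppose that $\sum_ia_i(x)\cdot\psi_i(x)=0$ for every flat pair $(h,D)$ and all $x,y\in D$. Then, for every flat pair, all $x,y,z\in D$ and all $\zeta\in\R^n$,
\begin{align}
\sum_ia_i(x)\cdot L_i(x-z)\psi_i(z)&=0,\label{eq:it1}\\
\sum_i(a_i(x)\cdot\zeta)(\psi_i(x)\cdot\zeta)&=0.\label{eq:it2}
\end{align}
\end{lemma}

\begin{proof}
Fix $(h,D)$ and $y$, and choose $U,U'$ with $y\in U'$. Differentiate the hypothesis for the pairs $(h+tV,U')$. Since $\dot a_i$ is analytic on $\R^n$, Eq.~\eqref{eq:dot} shows that $\sum_ia_i\cdot K_i*(V\psi_i)$ extends analytically from $U'$ to $D$. Lemma~\ref{le:sing} applies.
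\end{proof}

\subsection{Separation of the eigenvalues and of the components}

By \eqref{eq:R1}, we may apply \eqref{eq:it1} with $a_i(x)=\sum_jc_{ij}L_j(x-y)\psi_j(y)$. This gives
\begin{equation}\label{eq:R2}
\sum_{i,j}c_{ij}\,\big(L_i(x-z)\psi_i(z)\big)\cdot\big(L_j(x-y)\psi_j(y)\big)=0.
\end{equation}
The variable $x$ now appears only in the explicit functions $L_j$. Hence \eqref{eq:R2} holds for \emph{all} $x\in\R^n$. Take $x=re$ with $|e|=1$ and let $r\to\infty$, so that $|x-y|=r-e\cdot y+o(1)$. For a cluster $J$, let $k_J$ be the common value of $\sqrt{\mu_j}$, $j\in J$. By (F2) and \eqref{eq:infty},
$$\sum_Jk_J^{d-1}\cos\big(k_J(r-e\cdot z)-\vartheta_d\big)\cos\big(k_J(r-e\cdot y)-\vartheta_d\big)\sum_{i,j\in J}c_{ij}\,\psi_i(z)\cdot\psi_j(y)\longrightarrow0.$$
A finite trigonometric sum which tends to zero has zero coefficients. The frequencies $2k_J$ are positive and distinct. Therefore, for every cluster $J$ and every flat pair,
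\begin{equation}\label{eq:R3}
\sum_{i,j\in J}c_{ij}\,\psi_i(x)\cdot\psi_j(y)=0,\qquad x,y\in D.
\end{equation}

Fix $J$ and put
$$b_i^h(y)=\sum_{j\in J}c_{ij}^h\psi_j^h(y),$$
which vanishes for $i\notin J$. By \eqref{eq:R3}, we may apply \eqref{eq:it2} with $a_i=b_i(y)$. The result says that, for each fixed $\zeta$, the coefficients $a_i=(b_i(y)\cdot\zeta)\zeta$ satisfy the hypothesis of Lemma~\ref{le:iter}. A second application of \eqref{eq:it2} gives
$$(\zeta\cdot\zeta')\sum_{i\in J}(b_i(y)\cdot\zeta)(\psi_i(x)\cdot\zeta')=0\qquad\text{for all }\zeta,\zeta'\in\R^n.$$
By continuity, the factor $\zeta\cdot\zeta'$ can be removed. Thus, for every flat pair,
\begin{equation}\label{eq:R4}
\sum_{i\in J}(b_i^h(y)\cdot\zeta)\,\psi_i^h(x)=0,\qquad x,y\in D,\quad\zeta\in\R^n.
\end{equation}

\subsection{Elimination of the pressure}

Suppose that, at $h=0$, the row of $c$ with index $i_0$ is nonzero, and let $J$ be the cluster of $i_0$. We choose a flat pair $(h_1,D)$, a point $y\in D$ and coefficients $\theta_j^h$, $j\in J$, as follows.
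\begin{itemize}
\item If $b_i^{h_1}(y)\cdot\zeta\neq0$ for some flat pair $(h_1,D)$ and some $i$, $y\in D$ and $\zeta$, we keep these data and put $\theta_j^h=b_j^h(y)\cdot\zeta$.
\item Otherwise $b_{i_0}^h$ vanishes for all flat pairs. We take $(h_1,D)=(0,\Sigma)$, any $y\in D$, and $\theta_j^h=c_{i_0j}^h$.
\end{itemize}
In both cases $\theta^{h_1}\neq0$. Moreover $\sum_{j\in J}\theta_j^h\psi_j^h=0$ on $D'$ for every flat pair $(h,D')$ with $y\in D'$; in the first case this is \eqref{eq:R4}.

Choose $U,U'\subset D$ as before with $y\in U'$, and let $V\in C_c^\infty(U)$. Put
$$(\Phi^t,P^t)=\sum_{j\in J}\theta_j^h\,(\phi_j^h,p_j^h),\qquad h=h_1+tV.$$
This pair solves the equations in (F1), with the eigenvalue $\mu(t)$ of the cluster $J$, and $\partial_d\Phi^t=0$ on $U'$. The pair $(\Phi,P)=(\Phi^0,P^0)$ does not depend on $V$, and $\Phi\not\equiv0$ by (F1).

On $D$ we have $\Phi=\partial_d\Phi=0$. The equation then gives $\partial_d^2\Phi=\nabla P$ there, and $\partial_d\dv\Phi=0$ gives $\partial_d^2\Phi_d=0$. Hence
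$$\partial_d^2\Phi=\nabla P=(f,0)\quad\text{on }D,$$
where $f:D\to\R^n$ is analytic. Differentiating $\Phi^t(x,tV(x))=0$ once and twice, we get
$$\dot\Phi+V\partial_d\Phi=0,\qquad\ddot\Phi+2V\partial_d\dot\Phi+V^2\partial_d^2\Phi=0\qquad\text{on }D.$$
The first identity shows that $\dot\Phi=0$ on $D$. Since $-(\Delta+\mu)\dot\Phi+\nabla\dot P=\dot\mu\Phi$, the field $\dot\Phi$ is analytic up to $D$. Its normal derivative vanishes on $U'$, and therefore on $D$. Consequently,
$$-(\Delta+\mu)\ddot\Phi+\nabla\ddot P=2\dot\mu\dot\Phi+\ddot\mu\Phi,\qquad\dv\ddot\Phi=0,\qquad\ddot\Phi|_D=-(V^2f,0),$$
with a right-hand side which is analytic up to $D$.

Since $\partial_d\ddot\Phi=0$ on $U'$, Lemma~\ref{le:DN} shows that $K_\mu*(V^2f)$ extends analytically from $U'$ to $D$. Every $V\in C_c^\infty(U)$ is a difference of squares of elements of $C_c^\infty(U)$, because $4V=(V+\chi)^2-(V-\chi)^2$ when $\chi=1$ on $\supp V$. So the same is true of $K_\mu*(Vf)$. Lemma~\ref{le:sing}, with $a_1=f_1=f$, gives $(f\cdot\zeta)^2=0$ for all $\zeta$, that is, $f=0$.

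The harmonic function $P$ thus has zero gradient on $D$, and is constant. Then $(\Delta+\mu)\Phi=0$ with zero Cauchy data on $D$, so $\Phi\equiv0$ in the connected set $Q_{h_1}$. This contradiction proves Proposition~\ref{pr:local}.\qed

\section{Proof of Theorem \ref{th:main}}\label{se:main}

Assertion (i) is the case $k=1$ of (ii). To prove (ii), it is enough by Theorem~\ref{th:trans} to consider transversal points.

For $\mathbf m=(m_1,\dots,m_q)$, let $\mathcal T_{\mathbf m}$ be the set of transversal points whose first $q$ distinct eigenvalues $\sigma_1<\dots<\sigma_q$ have multiplicities $m_1,\dots,m_q$. Since $Y$ is separable, $\mathcal T_{\mathbf m}$ is covered by the domains of countably many submersions $F$ as in Definition~\ref{de:trans}. On $\mathcal T_{\mathbf m}$ we have $F=(\vol,\sigma_1I,\dots,\sigma_qI)$. These values lie in a copy of $\R^{q+1}$ whose codimension in the target of $F$ is
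\begin{equation}\label{eq:vNW}
\varkappa(\mathbf m)=\sum_{l=1}^q\Big(\frac{m_l(m_l+1)}2-1\Big)\geq\sum_{l=1}^q(m_l-1).
\end{equation}

Let $u$ be transversal and satisfy \eqref{eq:trdeg}. This inequality is preserved when $N$ increases. We may thus assume that $u\in\mathcal T_{\mathbf m}$ with $\sum m_l=N$. Let $\tau\leq N+1-k$ be the transcendence degree of $(\vol(u),\sigma_1,\dots,\sigma_q)$ over $\K$, and choose $\tau$ of these coordinates which form a transcendence basis. Each of the others is a simple root of its minimal polynomial over the field generated by that basis. Clearing denominators, we obtain $q+1-\tau$ polynomials over $\K$ which vanish at this point and have independent gradients there.

There are only countably many such systems of polynomials. So $F(u)$ belongs to one of countably many analytic submanifolds, each of codimension
$$\varkappa(\mathbf m)+q+1-\tau\geq N+1-\tau\geq k.$$
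Taking preimages under the submersions $F$ proves (ii).

We turn to (iii). Let $(u_t)_{0\leq t\leq1}$ be a continuous path in $\U$ along which no resonance occurs. For $j\geq3$ and $i=1,2$, the continuous function $\lambda_j(u_t)/\lambda_i(u_t)$ never takes an integer value. Hence
$$\Big|\frac{\lambda_j(u_1)}{\lambda_i(u_1)}-\frac{\lambda_j(u_0)}{\lambda_i(u_0)}\Big|<1.$$
Dividing by $\lambda_j(u_0)$ and letting $j\to\infty$, we find that $\lambda_j(u_1)/\lambda_j(u_0)$ tends to $\lambda_i(u_1)/\lambda_i(u_0)$ for both $i=1$ and $i=2$. So $\lambda_2/\lambda_1$ has the same value at the two ends of the path.

By (i) with $\K=\mathbb Q(c)$, the ratio $\lambda_2/\lambda_1$ cannot equal a constant $c$ on a nonempty open set. Every nonempty convex open subset of $\U$ therefore contains a segment with different ratios at its ends. This segment contains a resonant point, and so does every nearby path. The resonant set is thus dense, and by Lemma~\ref{le:small} it does not have codimension at least $2$.\qed

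\begin{proof}[Proof of Corollary \ref{co:main}]
(a) The function $\vol$ is a submersion, so each level set $\{\vol=v\}$ is a hypersurface. Take $\K=\mathbb Q(v)$. The points of this hypersurface with algebraically dependent eigenvalues satisfy \eqref{eq:trdeg} with $k=2$. A submanifold of codimension $2$ meets the hypersurface in a locally closed set with empty relative interior, which is nowhere dense.

(b) If there are $k+1$ independent rational linear relations, then \eqref{eq:trdeg} holds with $\K=\mathbb Q$ and $k+1$ in place of $k$. Also, $\mathcal T_{\mathbf m}$ has codimension at least $\varkappa(\mathbf m)$. The claim follows from Theorems~\ref{th:main} and~\ref{th:trans} and Lemma~\ref{le:small}.

(c) The map $(\vol,\lambda_1,\dots,\lambda_N)$ is an analytic submersion near every transversal point with simple spectrum. The remaining points form a set of codimension at least $1$. By Lemma~\ref{le:small}, this set is null, and so is the preimage of any Lebesgue null set.
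\end{proof}

\appendix

\section{Representation formula near a flat wall}\label{ap:half}

We prove Lemma~\ref{le:DN}. Use the Fourier transform in $x\in\R^n$. Let $\tau=\sqrt{|\xi|^2-\mu}$, with $\tau=-i\sqrt{\mu-|\xi|^2}$ when $|\xi|^2<\mu$. Put $\beta=-i(\xi\cdot\hat f)(|\xi|+\tau)/(\mu|\xi|)$ and
$$\hat\Phi_0=(i\xi\beta,\,-|\xi|\beta)\,e^{-|\xi|x_d}+(\hat f-i\xi\beta,\,|\xi|\beta)\,e^{-\tau x_d},\qquad\hat P_0=\mu\beta\,e^{-|\xi|x_d}.$$
The function $\beta$ is bounded and rapidly decreasing, so $(\Phi_0,P_0)$ is smooth on $\{x_d\geq0\}$. The first term of $\Phi_0$ is the gradient of the harmonic function $P_0/\mu$. The second is annihilated by $\Delta+\mu$, and it is divergence free because $|\xi|(|\xi|-\tau)\beta=-i\xi\cdot\hat f$. Hence $(\Phi_0,P_0)$ solves the homogeneous system with boundary value $(f,0)$. At $x_d=0$, the tangential part of $-\partial_d\hat\Phi_0$ is
\begin{equation}\label{eq:symbol}
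\Big(\tau I+\frac{\xi\xi^T}{|\xi|}\Big)\hat f.
\end{equation}

The function $e^{-\tau|x_d|}/(2\tau)$ is the partial Fourier transform of the outgoing fundamental solution of $-\Delta-\mu$ in $\R^d$, namely the radial function
$$E_\mu(r)=\frac i4\Big(\frac{\sqrt\mu}{2\pi r}\Big)^{d/2-1}H^{(1)}_{d/2-1}(\sqrt\mu\,r).$$
Away from the origin, the kernel of the multiplier $\tau$ is therefore $2\partial_d^2E_\mu|_{x_d=0}=2E_\mu'(r)/r$. Since $(t^{-\nu}H^{(1)}_\nu)'=-t^{-\nu}H^{(1)}_{\nu+1}$, its real part gives the first term of \eqref{eq:K}. In the same way, the kernel of $\xi\xi^T/|\xi|$ is $-2\nabla_x^2E_0$, where $E_0'(r)=-\frac12\gamma_dr^{1-d}$. This is the second term of \eqref{eq:K}.

Finally, $(\Phi,P)-\mathrm{Re}(\Phi_0,P_0)$ solves the system with right-hand side $F$ and zero Dirichlet data on $D$. By (Reg), it is analytic up to $D$.\qed

\section{Proofs of technical lemmas}

\subsection{Proof of Lemma \ref{le:small}}\label{ap:small}

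Let $f$ be an analytic submersion with values in $\R^{k+1}$. Its zero set is a countable union of sets $Z$ which are closed in $Y$. The families avoiding such a $Z$ form an open set, and we show that this set is dense.

Given a family $\mathbf u$, the set $E=\mathbf u^{-1}(Z)$ is compact. There is thus a finite-dimensional space $W\subset X$ with $df(\mathbf u(t))W=\R^{k+1}$ for all $t\in E$. Near $E\times\{0\}$, the zeros of $(t,w)\mapsto f(\mathbf u(t)+w)$ lie in a $C^1$ manifold of dimension $\dim W-1$, whose projection on $W$ is a null set. Hence $\mathbf u+w$ avoids $Z$ for almost every small $w$. The case $k=0$ gives meagreness.

For the last assertion, recall that the Cameron--Martin space of a Gaussian measure of full support is dense. If $W$ is a finite-dimensional subspace of it, the conditional measures on the cosets of $W$ are absolutely continuous \cite{Bog}. The domain of a submersion $f$ with values in $\R^m$ is covered by countably many open sets, on each of which $df$ is bijective on a fixed such $W$. There $f$ is a local diffeomorphism along the cosets of $W$, and Fubini's theorem concludes the proof.\qed

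\subsection{Proof of Lemma \ref{le:sing}}\label{ap:sing}

Put $\kappa(x,z)=\sum_ja_j(x)\cdot K_{\mu_j}(x-z)f_j(z)$. By \eqref{eq:split},
$$\kappa(z+\zeta,z)=\log|\zeta|\,A(z,\zeta)+|\zeta|^{-d-2}B(z,\zeta),$$
where $A$ and $B$ are analytic, and $A=0$ if $d$ is odd. The first sum in the conclusion of the lemma is $A(z,x-z)$ for even $d$, and $B(z,x-z)$ for odd $d$. Let $A_q$ and $B_q$ be the homogeneous parts of degree $q$ in the Taylor expansions at $\zeta=0$, with $A_q=0$ for $q<0$. Set
$$\kappa_q(z,\zeta)=\log|\zeta|\,A_q(z,\zeta)+|\zeta|^{-d-2}B_{q+d+2}(z,\zeta),\qquad q\geq-d-2.$$

\emph{We claim that, for every $q$ and every $z\in U$, the function $\kappa_q(z,\cdot)$ is a polynomial on $\R^n\setminus\{0\}$.}

Assume the claim. Restricting to rays, we see that $A_q(z,\cdot)=0$, so $\kappa_q(z,\cdot)$ is a homogeneous polynomial of degree $q$, equal to zero if $q<0$. If $d$ is odd, then $\kappa_q(z,-\zeta)=-(-1)^q\kappa_q(z,\zeta)$, which forces $\kappa_q(z,\cdot)=0$ for all $q$. The first conclusion follows by analyticity on $D\times D$. By \eqref{eq:zero},
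$$\kappa_{-d}(z,\zeta)=-d\gamma_d|\zeta|^{-d-2}\sum_j(a_j(z)\cdot\zeta)(f_j(z)\cdot\zeta),$$
and the second conclusion follows as well.

To prove the claim, let $q$ be the least index for which it fails, at some $z_0\in U$. Let $e$ be the unit vector pointing from $z_0$ to the center of $U'$. Let $E\subset U$ be a closed ball with $z_0\in\partial E$ and outer normal $e$ at $z_0$. Let $\mathcal F$ be the Fr\'echet space of smooth functions supported in $E$. For $V\in\mathcal F$ and $x$ outside the interior of $E$, one has $|V(z)|\leq C_m\|V\|_{C^m}|x-z|^m$ for every $m$. Hence each linear form
$$\Lambda_\alpha(V)=\int\partial_x^\alpha\kappa(z_0,z)V(z)\,dz$$
is continuous on $\mathcal F$.

The function $\int\kappa(\cdot,z)V(z)\,dz$ is analytic on $D\setminus E$. It thus agrees with the assumed analytic extension near the open segment joining $z_0$ to the center of $U'$. By dominated convergence along this segment, $\Lambda_\alpha(V)$ is the derivative of order $\alpha$ of that extension at $z_0$. In particular, $\sup_\alpha|\Lambda_\alpha(V)|/(|\alpha|!)^2<\infty$ for each $V$. The Banach--Steinhaus theorem now gives an integer $s$, \emph{independent of $\alpha$}, such that
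\begin{equation}\label{eq:BS}
|\Lambda_\alpha(V)|\leq C_\alpha\|V\|_{C^s},\qquad V\in\mathcal F.
\end{equation}

The function $\kappa_q(z_0,\cdot)$ is not a polynomial on the half-space $\{\zeta\cdot e>0\}$. For $n\geq2$, this follows from its analyticity on the connected set $\R^n\setminus\{0\}$. For $n=1$, it follows from its form $\zeta^q(a\log|\zeta|+b)$. We can therefore choose $\alpha$ with $|\alpha|>q+n+s$ and $\chi\in C_c^\infty(\{\zeta\cdot e>0\})$ such that
$$I_0:=\int\partial_\zeta^\alpha\kappa_q(z_0,\zeta)\chi(\zeta)\,d\zeta\neq0.$$
The operator $\partial_\zeta^\alpha$ annihilates $A_q$, so $\partial_\zeta^\alpha\kappa_q$ is homogeneous of degree $q-|\alpha|$. For $z\in U$, it also annihilates the terms $\kappa_{q'}$ with $q'<q$, which are polynomials of degree less than $q$. Thus, for $x$ and $z$ near $z_0$,
$$\partial_x^\alpha\kappa(x,z)=\partial_\zeta^\alpha\kappa_q(z,x-z)+O\big(|x-z|^{q+1-|\alpha|}\,\big|\log|x-z|\big|\big).$$
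For small $\eps$, the function $V_\eps(z)=\chi((z_0-z)/\eps)$ belongs to $\mathcal F$, and
$$\Lambda_\alpha(V_\eps)=\eps^{n+q-|\alpha|}(I_0+o(1)),\qquad\|V_\eps\|_{C^s}=O(\eps^{-s}).$$
This contradicts \eqref{eq:BS} and proves the claim.\qed

\end{document}
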